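\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\wG}{\widetilde G}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\gr}{gr}
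\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Sk}{Sk}

\title[Vanishing for varieties of Fano type over imperfect fields]{On Kawamata--Viehweg Vanishing for Varieties of Fano type over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in every dimension $n$ and characteristic $p>5$, Kawamata--Viehweg vanishing for varieties of Fano type over arbitrary fields follows from vanishing and the Minimal Model Program in dimension at most $n$ over $\Fb$. The only further assumption is that log resolutions exist in dimension $n+1$. Assuming resolution in dimension four, we obtain the vanishing theorem for threefolds of Fano type over every field of large characteristic, and we show that four-dimensional klt singularities of large characteristic are Cohen--Macaulay, whatever their residue field. Unconditionally, klt varieties with a torus action of complexity at most three are Cohen--Macaulay in large characteristic.
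\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of birational geometry in characteristic zero rests on Kawamata--Viehweg (K-V) vanishing. In characteristic $p$ it fails even on Fano varieties, and Totaro asked whether vanishing returns on Fano varieties once $p$ is large compared with the dimension \cite{Tot}. For surfaces of del Pezzo type over perfect fields it does \cite{CTW}, and $p>5$ is the sharp condition \cite{ABL}. Jiang has recently treated threefolds of Fano type over algebraically closed fields \cite{Jia}.

Generic fibers of fibrations and singularities at non-closed points live over imperfect fields. Passing to the algebraic closure can destroy the klt condition, so these cases need a separate argument. Bhutani gave one for surfaces \cite{Bhu}, using the Minimal Model Program (MMP) for threefolds and the $+$-regularity of plt threefold pairs. We solve the problem of passing to imperfect fields in every dimension, subject to resolution of singularities. Write $(\mathrm R_d)$ for the existence of log resolutions in dimension at most $d$ (Definition \ref{D:hyp}). It is known for $d\le3$. The first new case is the following.

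\begin{theorem}\label{T1}
There is an integer $p_0$ with the following property. Let $p>p_0$ and assume $(\mathrm R_4)$. Let $X$ be a threefold of Fano type over any field of characteristic $p$. If $(X,\Delta)$ is klt and $D$ is a $\Q$-Cartier Weil divisor such that $D-(K_X+\Delta)$ is nef and big, then
\[
H^i(X,\cO_X(D))=0\quad\text{for all } i>0 .
\]
\end{theorem}

Here $p_0\ge5$ is Jiang's constant for algebraically closed fields. The general theorem says that imperfect fields never force a larger constant. Let $(\mathrm H_n)$ stand for the MMP with big boundary and K-V vanishing on varieties of Fano type, both in dimension at most $n$ over an algebraically closed field. The precise statements are in Definition \ref{D:hyp}.

\begin{theorem}\label{T2}
Let $p>5$ and $n\geq 1$. Assume $(\mathrm R_{n+1})$, and assume $(\mathrm H_n)$ over $\Fb$. Let $O$ be a local domain essentially of finite type over any field of characteristic $p$, and let $X$ be of Fano type over $O$. Suppose that $\dim X\le n$ if $O$ is a field, and that $\dim X\le n+1$ otherwise. Then K-V vanishing holds on $X$, and all section rings of $X$ are finitely generated.
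\end{theorem}

No MMP in dimension $n+1$, and none over imperfect fields, is assumed. For $n=2$ the hypotheses are known and we recover \cite[Theorem 1.1]{Bhu}. For $n=3$ and $p>p_0$ only $(\mathrm R_4)$ remains.

Vanishing on surfaces implies that klt threefolds are Cohen--Macaulay for $p>5$ \cite{HW,ABL,BK,Bhu}. The same implication holds in all dimensions.

\begin{corollary}[cf.\ {\cite[Theorem 1.1]{HW}}, {\cite[Corollary 1.2]{Bhu}}]\label{C1}
Under the hypotheses of Theorem \ref{T2} on $p$ and $n$, let $(X,\Delta)$ be a klt pair over any field of characteristic $p$, and let $D$ be a $\Q$-Cartier Weil divisor. Then $\cO_X$ and $\cO_X(D)$ are Cohen--Macaulay at every point of codimension at most $n+1$. In particular, if $p>p_0$ and $(\mathrm R_4)$ holds, then klt pairs of any dimension are Cohen--Macaulay in codimension four.
\end{corollary}

\begin{corollary}[cf.\ {\cite[Corollary 1.5]{Bhu}}]\label{C2}
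Let $p>p_0$ and assume $(\mathrm R_4)$. Let $f\colon X\to Z$ be a projective contraction of normal varieties over any field of characteristic $p$, with $\dim X=4$ and $\dim Z\ge1$. If $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is $f$-nef and $f$-big, then $\mathbf Rf_*\cO_X=\cO_Z$.
\end{corollary}

The next consequence of the proof is unconditional. Recall that the complexity of a torus action is the codimension of a general orbit.

\begin{corollary}\label{C3}
Over an algebraically closed field of characteristic $p>p_0$, every klt variety with a torus action of complexity at most three is Cohen--Macaulay.
\end{corollary}

\begin{remark}
We do not settle Totaro's question. For $n\ge4$ we only reduce it to $\Fb$. Nor do we prove Grauert--Riemenschneider vanishing. Resolution is a customary assumption for fourfolds, see \cite{HW2}. Perry and Schreieder sketch a proof over perfect fields of large characteristic, and report a formalized proof in all characteristics \cite{PS}. We use neither and keep $(\mathrm R_d)$ as a hypothesis.
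\end{remark}

\begin{proof}[Sketch of the proof of Theorem \ref{T2}]
As in \cite{Bhu}, we lower the transcendence degree of the ground field one step at a time. We work with a multigraded section ring $R$ of $X$ and degenerate it to $G=\gr_wR$. The valuation $w$ minimizes a log discrepancy and plays the role of a Koll\'ar component, cf.\ \cite{LX}. At this point neither $R$ nor $G$ is known to be Noetherian.

The main step, Proposition \ref{P:closure}, replaces the extension theorems of characteristic zero. The ring $G$ is stable under the Cartier operator, and peak functions let us use this stability at one valuation at a time. It follows that $G$ shares a nonzero ideal with a ring $\wG$ of the same kind as $R$. By induction $\wG$ is finitely generated and Cohen--Macaulay. Since klt surfaces are $F$-regular for $p>5$, the shared ideal has height at least three. A deformation argument then gives $G=\wG$, and vanishing passes from $G$ to $R$.
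\renewcommand{\qedsymbol}{}
\end{proof}

Proposition \ref{P:closure} is modeled on Shokurov's saturation of restricted algebras \cite{Sho}, and on the use of Frobenius by Hacon and Xu \cite{HX}. Peak functions come from the theory of the Shilov boundary, cf.\ \cite{Ber}.

\section{Preliminaries}

\subsection{Definitions}
The characteristic is always $p>5$. A \emph{local base} is a local domain essentially of finite type over a field.

\begin{definition}
Let $X$ be a normal integral scheme, projective over a local base $O$, with $H^0(X,\cO_X)=O$. It is \emph{of Fano type} over $O$ if there is a klt pair $(X,\Theta)$ with $-(K_X+\Theta)$ ample. We say that \emph{K-V vanishing holds on $X$} if the conclusion of Theorem \ref{T1} holds for all $\Delta$ and $D$ as in that theorem. The \emph{section rings} of $X$ are the $O$-algebras $\bigoplus_{m\in\Z^r}H^0(X,\sum m_iD_i)$, for Weil divisors $D_i$.
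\end{definition}

\begin{definition}\label{D:hyp}
We use the following two statements.
\begin{itemize}
\item[$(\mathrm R_d)$] Let $Y$ be integral of dimension at most $d$ and projective over a local base, and let $Z\subsetneq Y$ be closed. There is a projective birational morphism $W\to Y$ with $W$ regular such that the preimage of $Z$ is an snc divisor.
\item[$(\mathrm H_n)$] In dimension at most $n$, over a given algebraically closed field:
\begin{enumerate}
\item projective klt pairs have small $\Q$-factorializations;
\item a projective $\Q$-factorial klt pair $(W,\Gamma)$ with $\Gamma$ big and $K_W+\Gamma$ pseudo-effective has a good minimal model;
\item $\Q$-factorial varieties of Fano type have finitely generated section rings and satisfy K-V vanishing.
\end{enumerate}
\end{itemize}
\end{definition}

From now on $k$ is algebraically closed. A \emph{graded field} is a ring
\[
\KK=K[\Lambda]=\bigoplus_{u\in\Lambda}K\chi^u,
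\]
where $K/k$ is a finitely generated field and $\Lambda$ is a lattice. The torus $\Spec k[\Lambda]$ acts on every $\Lambda$-graded algebra. \emph{Elements that we choose in graded rings are homogeneous.}

A \emph{frame} is a tuple $x$ of $N=\trdeg_kK+\operatorname{rk}\Lambda$ elements with $\dlog x:=\bigwedge_i dx_i/x_i\ne0$. Equivalently, the monomials $x^a$ with $0\le a_i<p$ form a basis of $\KK$ over $\KK^p$. We fix a \emph{volume form}
\[
\Omega=\chi^\kappa\,\eta\wedge\dlog\chi ,
\]
where $\kappa\in\Lambda$, $\eta$ is a nonzero top form of $K/k$, and $\dlog\chi$ is taken over a basis of $\Lambda$. The element $J_x=\Omega/\dlog x$ has degree $\kappa$. The Cartier operator $C$ defines a $p^{-1}$-linear map $\Phi\colon\KK\to\KK$ by $\Phi(f)\Omega=C(f\Omega)$. Explicitly,
\begin{equation}\label{E:Phi}
fJ_x=\sum_{0\le a_i<p}c_a^px^a\quad\Longrightarrow\quad\Phi(f)=c_0/J_x .
\end{equation}
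In particular, for $q=p^e$,
\begin{equation}\label{E:split}
\Phi^e\bigl(z^qJ_x^{\,q-1}\bigr)=z .
\end{equation}

A \emph{valuation} of $\KK$ is real, trivial on $k$, and graded. It is thus given by $v=w|_K$ and the linear form $u\mapsto w(\chi^u)$. For a linear form $\lambda$ on $\Lambda$ we put $(w+\lambda)(f)=w(f)+\lambda(\deg f)$. A nontrivial $w$ is \emph{divisorial} if its values are rational and $v$ is trivial or a multiple of some $\ord_E$. It is \emph{normalized} if its value group is $\Z$. The \emph{log discrepancy} of any valuation is
\[
A(w)=\sup_xw(J_x),
\]
where $x$ runs over all frames (cf.\ \cite{JM,Can}). Clearly $A(w+\lambda)=A(w)+\lambda(\kappa)$.

Let $w$ be divisorial. Then $\gr_w\KK$ is a graded field with the same $N$. A lift $x$ of one of its frames is a frame of $\KK$, which we call \emph{adapted} to $w$. In that case the value of the sum in \eqref{E:Phi} is the least value of its terms. So the derivations $x_i\partial/\partial x_i$ do not decrease $w$, and $A(w)=w(J_x)$. Using local coordinates gives
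\begin{equation}\label{E:A}
A(w)=A_\eta(v)+w(\chi^\kappa),\qquad A_\eta(c\ord_E)=c(1+\ord_E\eta).
\end{equation}
If $w$ is normalized, then $A(w)=1+\ord_w\Omega$. The volume form $\overline\Omega=\ini(J_x)\dlog\ini(x)$ of $\gr_w\KK$ does not depend on the adapted frame. Let $\overline\Phi$ be its operator. By \eqref{E:Phi},
\begin{equation}\label{E:in}
w(\Phi f)\ge\frac{w(f)+A(w)}p-A(w),\qquad\overline\Phi(\ini f)\in\{0,\ini(\Phi f)\}.
\end{equation}

A \emph{boundary} is a formal power $\Delta=\mathfrak g^c$, where $c\in\Q_{\ge0}$ and $\mathfrak g$ is a nonempty finite set of nonzero elements of one degree. Boundaries are multiplied in the obvious way. We write
\[
\delta=c\deg\mathfrak g,\qquad a_\Delta(w)=A(w)-c\min_{g\in\mathfrak g}w(g).
\]

\begin{definition}\label{D:klt}
Let $O\subseteq K$ be a local base over $k$. A \emph{klt ring} over $O$ is a graded $O$-subalgebra $R\subseteq\KK$ with a boundary $\Delta$ such that the following hold.
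\begin{itemize}
\item[(K1)] For some $b\in R$, the $O$-algebra $B=R[1/b]$ is finitely generated and regular, $\Frac B=\Frac\KK$, and $\Omega$ generates $\Omega^N_{B/k}$. Moreover $R$ is cut out in $B$ by finitely many conditions $w_i\ge0$, with $w_i$ normalized divisorial and $A(w_i)=1$.
\item[(K2)] $R_0=O$, and every $R_u$ is a finite $O$-module.
\item[(K3)] There is a finite set $F$ with $\mathfrak g\subseteq F\subseteq R$ such that $a_\Delta(w)>0$ for every divisorial $w$ that is nonnegative on $O[F]$.
\end{itemize}
The \emph{complexity} of $R$ is $\dim O+\trdeg_OK$.
\end{definition}

We do not assume that $R$ is Noetherian. It is a Krull ring, and $\Phi(R)\subseteq R$ by \eqref{E:in}.

\begin{remark}\label{R:V}
A ring $R$ cut out in $B=R[1/b]$ by finitely many divisorial valuations, with $B$ regular and finitely generated, is the ring of functions on a regular quasi-affine $O$-scheme of finite type with a torus action. Indeed, after discarding redundant $w_i$, their valuation rings are localizations of $R$. They are then localizations of a finitely generated graded subalgebra $R'$ with $R'[1/b]=B$. Take the regular locus of $\Spec R'$ and remove the other components of $V(b)$.
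\end{remark}

\begin{definition}
For a rational linear form $\lambda$ on $\Lambda$, let $I_\lambda\subseteq R$ be the ideal generated by the elements $f$ with $\lambda(\deg f)>0$. A finitely generated graded algebra $R\subseteq\KK$ with a boundary \emph{has property} (V) if
\[
H^i_{I_\lambda}(R)_u=0\quad\text{for all }i,\lambda,u\text{ with }\lambda(u+\kappa-\delta)>0 .
\]
\end{definition}

Property (V) and the Cohen--Macaulay property can be checked after localizing at the maximal ideals of $R_0$.

\subsection{Related Results}

\begin{theorem}\label{K:known}
The statement $(\mathrm R_3)$ holds. There is an integer $p_0\ge5$ such that $(\mathrm H_3)$ holds over every algebraically closed field of characteristic $p>p_0$.
\end{theorem}

For resolution see \cite{CP} and \cite[Section 2]{BMP}. Parts (1) and (2) of $(\mathrm H_3)$ hold for $p>5$ by \cite{HX,Bir,BW}. Finite generation follows from base point freeness and finiteness of models \cite[Theorems 1.2 and 1.4]{BW}, as in \cite[Corollary 1.3.2]{BCHM}. Vanishing is \cite[Theorem 1.1]{ABL} for surfaces and \cite[Theorem 1.3]{Jia} for threefolds.

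\begin{theorem}[{\cite[Theorem 1.2]{ST}}]\label{K:ST}
A two-dimensional $F$-finite klt local ring of characteristic $p>5$ is strongly $F$-regular.
\end{theorem}

\section{Lemmas and Propositions}

We first construct the degeneration. The following lemma collects what we need from a log resolution.

\begin{lemma}\label{L:sk}
Let $O\subseteq K$ be a local base over $k$, and assume $(\mathrm R_d)$ for $d=\dim O+\trdeg_OK$. Let $F\supseteq\mathfrak g$ be a finite set of nonzero elements of $\KK$. The valuations that are nonnegative on $O$ have a retraction $r$ onto a finite rational cone complex $\Sk$, whose nonzero rational points are divisorial, with these properties.
\begin{enumerate}
\item The valuations $w$ and $r(w)$ agree on $F$.
\item There is a rational piecewise linear function $a_0$ on $\Sk$ with $a_\Delta(w)\ge a_0(r(w))$. For divisorial $w$, equality holds exactly when $w\in\Sk$.
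\item Each function $w\mapsto w(f)$ is rational piecewise linear on $\Sk$, and finitely many of them separate points.
\item Suppose that $a_\Delta>0$ on the divisorial valuations that are nonnegative on $O[F]$. Then $a_\Delta>0$ on all nontrivial valuations that are nonnegative on $O[F]$. The same holds for $\Delta h^\varepsilon$, if $h\in F$ and $\varepsilon>0$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a regular projective model $W$ of $K$ over $O$ with an snc divisor $\Sigma$ that supports the divisors of $\eta$ and of all $f\chi^{-\deg f}$, $f\in F$. Let $\Sk$ consist of the $w$ for which $w|_K$ is monomial on $(W,\Sigma)$. Define $r$ by keeping the values on the $\chi^u$ and on local equations of the components of $\Sigma$ at the center. This gives (1), and \eqref{E:A} defines $a_0$.

For (2), use a frame consisting of a regular system of parameters at the center that includes these equations, of units, and of characters. It gives the inequality, and shows that it is strict unless the center is the generic point of a stratum of $(W,\Sigma)$. If equality holds for a divisorial $w$, we blow up this stratum and repeat. After finitely many steps $w|_K$ is a divisor, so it is monomial.

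In (3), the function is a minimum of finitely many linear forms on each cone. To separate points, cover $W$ by affine charts in which the intersections of components of $\Sigma$ are irreducible. Use generators of the charts, equations of the components, and characters.

In (4), the function $a_0$ is positive at the nonzero rational points of the rational subcomplex $\{w\ge0\text{ on }F\}$. It is therefore positive at all its nonzero points, and exceeds $\varepsilon w(h)$ there. If $w$ is nontrivial but $r(w)$ is trivial, the inequality in (2) is strict.
\end{proof}

Now let $R$ be a klt ring over $O\ne k$. If $O$ is not a field, put $O'=O$. If $O$ is a field, let $O'$ be a discrete valuation ring, essentially of finite type over $k$, with $\Frac O'=O$. Let $\m$ and $L$ be the maximal ideal and residue field of $O'$, and put $d'=\dim O'+\trdeg_{O'}K$. For a normalized divisorial $w$ centered at $\m$ we consider
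\[
\cR=\bigoplus_{(u,j)\in\Lambda\oplus\Z}\{f\in R_u: w(f)\ge j\}\,s^{-j},\qquad G=\gr_wR=\cR/s\cR .
\]
Then $\cR_0=O'$ and $\cR[1/s]=R[s^{\pm1}]$. We give $G$ the boundary $\overline\Delta=\overline{\mathfrak g}^{\,c}$, where $\overline{\mathfrak g}$ consists of the initial forms of the elements of $\mathfrak g$ of least value. The degree zero part of $\gr_w\KK$ has transcendence degree $d'-1$ over $L$.

\begin{lemma}\label{L:w}
Assume $(\mathrm R_{d'})$. We can choose $w$ so that:
\begin{enumerate}
\item $\overline\Phi(G)\subseteq G$, and the graded pieces of $G$ are finite dimensional over $L$;
\item for some $b\in G$ the $L$-algebra $G[1/b]$ is finitely generated and regular, and $\overline\Omega$ generates its top forms;
\item there is a finite set $\overline F$ with $\overline{\mathfrak g}\subseteq\overline F\subseteq G$ such that $a_{\overline\Delta}>0$ on all nontrivial valuations of $\gr_w\KK$ that are nonnegative on $L[\overline F]$.
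\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions hold for every $w$. Stability follows from \eqref{E:in}. A graded piece of $G$ is a subquotient of $R_u$ killed by $\m$. If $O$ is a field, its dimension is at most $\dim_OR_u$. For (2), Remark \ref{R:V} applies to $\cR$, in which $s\cR$ is a prime of height one. So $\cR[1/b']$ is finitely generated for some $b'\notin s\cR$. We reduce modulo $s$ and shrink.

For (3), enlarge the set $F$ of (K3) by generators of $\m$ and, if $O$ is a field, by the inverse of a uniformizer. Then $O\subseteq O'[F]$. Fix a divisorial $w_0$ centered at $\m$, and apply Lemma \ref{L:sk} over $O'$. Consider the nonempty rational polyhedral set
\[
\Pi=\{w\in\Sk: w(f)\ge w_0(f)\text{ for all }f\in F\}.
\]
Its unbounded directions are nonnegative on $O[F]$, so $a_0$ is positive on them. Hence $a_0|_\Pi$ attains its minimum on a compact rational polyhedral set $\Pi_0$.

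Choose a finite set $F'$ with $F\subseteq F'\subseteq R$ whose values separate the points of $\Sk$. Let $w$ be a rational point of $\Pi_0$ that maximizes $\sum_{f\in F'}w(f)$. It is centered at $\m$. If $w_1$ is divisorial and nonnegative on $O'$, then
\begin{equation}\label{E:min}
w_1\ge w\text{ on }F'\ \text{ and }\ w_1\ne w\quad\Longrightarrow\quad a_\Delta(w_1)>a_\Delta(w).
\end{equation}
Indeed, otherwise $w_1\in\Pi_0$ by Lemma \ref{L:sk}(2). Then $w_1=w$ on $F'$ by maximality, so $w_1=w$. We rescale $w$ to be normalized, and let $\overline F$ be the set of initial forms of $F'$.

Let $\bar w$ be divisorial and nonnegative on $L[\overline F]$. We claim that for any finite set of elements $f$ and small rational $\varepsilon>0$ there is a divisorial $w_\varepsilon$, nonnegative on $O'$, with
\[
w_\varepsilon(f)=w(f)+\varepsilon\bar w(\ini f),\qquad A(w_\varepsilon)=A(w)+\varepsilon A(\bar w).
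\]
If $\bar w$ is trivial in degree zero, then $\bar w(\ini f)=\lambda(\deg f)+tw(f)$ for some $\lambda$ and $t$. We take $w_\varepsilon=(1+\varepsilon t)w+\varepsilon\lambda$.

Otherwise $w$ and $\bar w$ compose to a rank two valuation of $K$, whose center on a suitable model over $O'$ has codimension two. By resolution for two-dimensional local rings, we may assume that this center is regular with parameters $\pi,y$, that $\pi$ defines the divisor of $w|_K$, and that $\eta$ and the elements $f\chi^{-\deg f}$ are monomial there. Let $w_\varepsilon$ be the monomial valuation whose values on $\pi$, $y$ and the $\chi^u$ are given by the first formula. A frame consisting of $\pi$, $y$, suitable units and characters computes all three log discrepancies. This proves the claim.

Include in the finite set both $F'$ and an element with $\bar w(\ini f)\ne0$. Then \eqref{E:min} gives
\[
\varepsilon\,a_{\overline\Delta}(\bar w)=a_\Delta(w_\varepsilon)-a_\Delta(w)>0 .
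\]
Lemma \ref{L:sk}(4) extends this to all nontrivial valuations.
\end{proof}

We come to the main step. It uses neither resolution nor a bound on $p$. We drop the bars from the notation.

\begin{proposition}\label{P:closure}
Let $L\subseteq K$ be a subfield containing $k$, and let $G\subseteq\KK$ be a graded $L$-subalgebra with $\Phi(G)\subseteq G$. Suppose that $B=G[1/b]$ is finitely generated and regular, that $\Frac B=\Frac\KK$, and that $\Omega$ generates $\Omega^N_{B/k}$. Suppose also that $A(w)>0$ for every nontrivial valuation that is nonnegative on $G$.

Then there are finitely many normalized divisorial valuations $w_i$ with $A(w_i)=1$ such that
\[
\wG=\{f\in B: w_i(f)\ge0\text{ for all }i\}
\]
contains $G$. The conductor $\mathfrak c=\{c\in G: c\wG\subseteq G\}$ is nonzero, and $\Phi(\mathfrak c)\subseteq\mathfrak c$.
\end{proposition}

\begin{proof}
We may assume that $b$ is not a unit of $G$. Let $\mathcal M$ be the space of graded semivaluations $w\colon B\to\mathbb R\cup\{\infty\}$ with $w\ge0$ on $G$ and $w(b)=1$. It is compact for pointwise convergence. Put $\nu(f)=\min_{\mathcal M}w(f)$.

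\smallskip
\noindent\textbf{Step 1.} \emph{If $\nu(f)>0$, then some power of $f$ lies in $bG$, and $\nu(\Phi^ef)\ge0$ for all $e$.}

Suppose that no power of $f$ lies in $bG$. Let $G'\ni b$ be a finitely generated graded subalgebra with $G'[1/b]=B$. If $f$ vanished along every component of $\{b=0\}$ on the normalization of $G'$, a power of $f$ would lie in $bG'$, because the conductor of $G'$ contains a power of $b$. So some $w\ge0$ on $G'$ has $w(b)=1$ and $w(f)\le0$. By compactness there is such a $w$ in $\mathcal M$, a contradiction. The same argument for $f=1$ shows $\mathcal M\neq\emptyset$.

It follows that $\mathfrak a=\{c\in G: cG[f]\subseteq G\}$ contains some $b^j$. We argue as in \cite[Section 1.2]{BrK}. For $c\in\mathfrak a$ and $y\in G[f]$ we have $y\Phi^e(c)=\Phi^e(y^qc)\in G$, so $\Phi^e(\mathfrak a)\subseteq\mathfrak a$. Hence $c\,\Phi^e(f)=\Phi^e(c^qf)\in\mathfrak a$. Thus $b^j\Phi^e(f)^m\in G$ for all $m$, and $\nu(\Phi^ef)\ge0$.

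\smallskip
By Zorn's lemma there is a minimal closed set $\partial\subseteq\mathcal M$ such that $\nu(f)=\min_\partial w(f)$ for all $f\in B$. Fix $w_0\in\partial$.

\smallskip
\noindent\textbf{Step 2.} \emph{If $f\in B$ and $w_0(f)>0$, then $w_0(\Phi^ef)\ge0$.}

Otherwise, for small $\varepsilon>0$, the point $w_0$ lies in the open set
\[
U=\{w\in\partial: w(f)>q\varepsilon,\ w(\Phi^ef)<-\varepsilon\}.
\]
By minimality of $\partial$ there is $h\in B$ with $\min_{\partial\setminus U}w(h)>\nu(h)$. If $U=\partial$ we take $h=1$. By Dirichlet's theorem there are arbitrarily large $m$ and integers $j$ with $|m\nu(h)-j|<\varepsilon$. Put $z=h^mb^{-j}$. Then $w(z^qf)>0$ on $U$, and also on $\partial\setminus U$ if $m$ is large. Step 1 gives $\nu(z\Phi^ef)\ge0$. But a point $w\in\partial$ with $w(h)=\nu(h)$ lies in $U$ and has $w(z\Phi^ef)<0$.

\smallskip
\noindent\textbf{Step 3.} \emph{The point $w_0$ is a valuation with value group $\frac1m\Z$ for some $m$, and $A(w_0)=\frac1m$.}

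Let $\mathfrak p=\{w_0=\infty\}$. There is a frame $x$ with $J_x\in B_{\mathfrak p}$ and $w_0(J_x)>0$. For $\mathfrak p=0$ this is the hypothesis on $A$. For $\mathfrak p\ne0$, choose $x_i\in B$ whose differentials form a basis at $\mathfrak p$, with $x_1\in\mathfrak p$. Then $w_0(J_x)=\infty$.

Given any such frame, choose $h\in B\setminus\mathfrak p$ with $hJ_x\in B$. For $z\in hB$, formula \eqref{E:split} with $q\gg0$ and Step 2 show that
\[
w_0(z)\notin\bigl(-w_0(J_x),0\bigr).
\]
The finite values of $w_0$ on $B$ form a submonoid of $\mathbb R$ containing $\Z$. Such a monoid is either dense or equal to some $\frac1m\Z$. Its translate by $w_0(h)$ misses the interval above. So it equals $\frac1m\Z$, and $w_0(J_x)=\frac1m$. In particular $\mathfrak p=0$.

\smallskip
\noindent\textbf{Step 4.} \emph{The valuation $w_0$ is divisorial.}

By Step 3, denominators can be cleared by elements of $B$ of value zero. So Step 2 holds for all $f\in\KK$. Suppose that $w_0|_K$ is nontrivial, with discrete valuation ring $V$ and residue field $k(V)$. For $t\in K^\times$ of large value, $\varphi(f)=\Phi(tf\chi^{(p-1)\kappa})$ is a nonzero $p^{-1}$-linear map $V\to V$.

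We follow \cite{DS}. The assignment $y\mapsto\varphi(y\,\cdot)^p$ embeds $V$ in $\operatorname{Hom}_{V^p}(V,V^p)$. This is a finite $V^p$-module, since $V$ contains a free $V^p$-submodule of full rank. So $V$ is finite and free over $V^p$, and
\[
[K:K^p]=p\,[k(V):k(V)^p].
\]
Hence $\trdeg_kk(V)\ge\trdeg_kK-1$, which means that $V$ is divisorial.

\smallskip
\noindent\textbf{Step 5.} \emph{The set $\partial$ is finite.}

The function $A$ is positive and lower semicontinuous on the compact set $\partial$. So the integers $m$ of Step 3 are bounded, and every function $w\mapsto w(f)$ is locally constant on $\partial$.

Choose a regular invariant affine chart on which $\Omega$ generates the top forms and $mw_0$ is the order along a regular prime divisor $\{t=0\}$. Every $w\in\partial$ near $w_0$ has a center on this chart and satisfies $w(t)=\frac1m$. Step 3 then gives $A(w)\le\frac1m$. If $w\ne w_0$, its center is smaller than $\{t=0\}$. A frame containing $t$ and a second parameter at the center gives $A(w)>w(t)$, a contradiction. So $\partial$ is discrete, and therefore finite.

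\smallskip
Let the $w_i$ be the normalized multiples of the points of $\partial$. Choose a frame $x$ and $0\ne h\in G$ with $hJ_x\in G$. For $y\in\wG$ put $z=bhy$. Then $\nu(zJ_x)>0$, so $z(zJ_x)^{q-1}\in G$ for $q\gg0$ by Step 1. By \eqref{E:split} we get $z\in G$. Thus $bh\in\mathfrak c$. Stability of $\mathfrak c$ follows from $y\Phi(c)=\Phi(y^pc)$.
\end{proof}

Apply this to the ring $G$ of Lemma \ref{L:w}. Since $\mathfrak c\ne0$, the graded pieces of $\wG$ are finite dimensional over $L$, and $\wG_0$ is a finite field extension of $L$. Hence
\begin{equation}\label{E:Gklt}
(\wG,\overline\Delta)\text{ is a klt ring of complexity }d'-1\text{ over the field }\wG_0 .
\end{equation}

To compare $G$ and $\wG$ we need a form of Chevalley's lemma. Over a general excellent ring, a discrete valuation is called divisorial if its valuation ring is essentially of finite type.

\begin{lemma}\label{L:Chev}
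Let $(S,\mathfrak n)$ be an excellent local domain that is integrally closed in a finitely generated extension $E$ of $\Frac S$. Let $v\ge0$ on $S$ be a divisorial valuation of $E$, and let $M\subseteq E$ be a finite $S$-module. For every $m$ we have $\{f\in M: v(f)\ge j\}\subseteq\mathfrak n^mM$ when $j\gg0$.
\end{lemma}

\begin{proof}
Take a normal projective model $W$ of $E$ over $S$ on which $v$ is given by a prime divisor $\Sigma$. Take a divisor $H$ with $M\subseteq H^0(W,H)$. The base change $\widehat W$ to $\widehat S$ is normal by excellence. It is connected because its ring of global functions is $\widehat S$. So $\bigcap_jH^0(\widehat W,H-j\Sigma)=0$. The completions of our submodules therefore have zero intersection, and Chevalley's lemma applies.
\end{proof}

\begin{proposition}\label{P:lift}
In the setting of \eqref{E:Gklt}, suppose that $\wG$ is finitely generated, is Cohen--Macaulay and has property \textup{(V)}. Then $G=\wG$, and $R$ has the same three properties.
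\end{proposition}

\begin{proof}
Put $\sigma=\deg s$. By Lemma \ref{L:Chev}, each graded piece $\cR_\gamma$ is a finite $O'$-module, and the submodules $s^m\cR_{\gamma-m\sigma}$ define its $\m$-adic topology. If $O$ is a field, finiteness follows by applying the lemma to an $O'$-lattice in $R_u$.

A graded ring whose degree zero part is local has a unique maximal homogeneous ideal. We will use the resulting graded Nakayama lemma. We will also use that every nonempty invariant closed subset meets $V(s)$ when $s$ is not a unit.

\smallskip
\noindent\textbf{Step 1.} \emph{The ideal $\mathfrak c$ has height at least three in $\wG$.}

Let $\mathfrak p$ be a homogeneous prime of height at most two. Normalized blow-ups of points give an equivariant log resolution of $\wG_{\mathfrak p}$. Its exceptional valuations are graded, so $\wG_{\mathfrak p}$ is klt by (K3). It is strongly $F$-regular by Theorem \ref{K:ST}. Since $\Omega$ generates the canonical module, $\Phi^e$ generates all $p^{-e}$-linear maps of $\wG_{\mathfrak p}$. A nonzero $\Phi$-stable ideal is therefore the unit ideal at $\mathfrak p$.

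\smallskip
\noindent\textbf{Step 2.} \emph{A Noetherian deformation of $\wG$.}

Lift generators of $\mathfrak c$ to $\cR$, and let $P^{(m)}$ be the zeroth \v Cech cohomology of $\cR/s^m\cR$ with respect to the lifts. The rings $G$ and $\wG$ agree after inverting an element of $\mathfrak c$. By Step 1 and the Cohen--Macaulay property, the \v Cech complex of $G$ has $H^0=\wG$ and $H^1=0$. So $P^{(m+1)}\to P^{(m)}$ is surjective.

Let $P$ be the degreewise inverse limit. Then $s$ is a nonzerodivisor of $P$, and $P/sP=\wG$. In particular $P$ is a domain, and
\[
\widehat\cR:=\cR\otimes_{O'}\widehat{O'}\subseteq P .
\]
Each $P_\gamma$ is complete for a filtration whose associated graded module is $\bigoplus_{m\ge0}\wG_{\gamma-m\sigma}$. Hence $P_0$ is a complete Noetherian local ring with maximal ideal $sP_{-\sigma}$, and each $P_\gamma$ is finite over it. The $P_0$-algebra $P$ is generated by $s$ and by lifts of generators of $\wG$. It is normal because $P/sP$ is.

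It remains to show that $P=\widehat\cR$. Fix $c\in\cR$ lifting a nonzero element of $\mathfrak c$. For $y\in P$ and $m\geq1$ there is $r_m\in\cR$, of the same degree as $cy^m$, with $r_m\equiv cy^m\pmod{sP}$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] If $v\ge0$ on $P$ is divisorial with center $\mathfrak q$, and $y$ is not nilpotent modulo $\mathfrak q+sP$, then $v(r_m)$ does not tend to $\infty$.
\end{itemize}
Indeed, take a prime $\mathfrak z\supseteq\mathfrak q+sP$ not containing $y$. If $v(r_m)\to\infty$, then Lemma \ref{L:Chev} puts $r_m$ in arbitrarily high powers of $\mathfrak zP_{\mathfrak z}$. The image of $c$ then lies in every power of $\mathfrak z\wG_{\mathfrak z}$, which is impossible.

\smallskip
\noindent\textbf{Step 3.} \emph{The ring $P_0$ is finite over $\widehat{O'}$.}

The residue field extension is finite, so it suffices to show that $P_0/\m P_0$ is Artinian. If it is not, some minimal prime $\mathfrak q$ of $\m P$ does not contain $sP_{-\sigma}$. In the domain $Q=P/\mathfrak q$ we then have $s\ne0$ and $Q_{-j\sigma}\ne0$ for all $j>0$.

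Some $y\in P_{-j\sigma}$ with $j>0$ is not nilpotent in $Q/sQ$. Otherwise $Q_{-j\sigma}=sQ_{-(j+1)\sigma}$ for all large $j$, which contradicts $\bigcap_ms^mQ=0$. The elements $s^{mj}r_m$ lie in $\cR_{\deg c}$ and tend to zero $\m$-adically. A divisorial $v$ with center $\mathfrak q$ has $v(s)=0$ and $v(\m)>0$. So $v(r_m)\to\infty$, contrary to $(*)$.

\smallskip
\noindent\textbf{Step 4.} \emph{A graded divisorial valuation $v'$ of $\Frac P$ that is nonnegative on $\widehat\cR$ is nonnegative on $P$.}

It is nonnegative on $P_0$ by Step 3. Let $y_1,\dots,y_l$ generate $P$ over $P_0$. By Farkas' lemma there is a linear form $\ell$ with $v'(y_i)+\ell(\deg y_i)\ge0$ for all $i$. Choose the one of least norm for a rational inner product. It is rational, and we must show that it is zero.

Suppose that $\ell\ne0$. Put $v=v'+\ell$, let $\mathfrak q$ be its center, and put $Q=P/\mathfrak q$. Since $\ell$ cannot be scaled down, some $y_i\notin\mathfrak q$ has positive $\ell$-degree.

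Some $y$ of positive $\ell$-degree is not nilpotent in $Q/sQ$. This is clear if $s\in\mathfrak q$. If $s\notin\mathfrak q$, then $\ell(\sigma)=-v'(s)\le0$. Were there no such $y$, the part of $Q$ of $\ell$-degree at least $j$ would be contained in $s$ times itself for $j\gg0$. It would then vanish, although it contains powers of $y_i$.

Now $v(r_m)\ge\ell(\deg r_m)\to\infty$. So $v$ is nontrivial, and we contradict $(*)$.

\smallskip
\noindent\textbf{Step 5.} \emph{We have $P=\widehat\cR$.}

By Remark \ref{R:V}, flat base change and excellence, $\widehat\cR$ is the ring of functions on a regular integral quasi-affine scheme $\mathcal V$ of finite type over $\widehat{O'}$. The discrete valuation rings $\widehat\cR_{(s)}\subseteq P_{(s)}$ have the same uniformizer and residue field. Both are essentially of finite type over $\widehat{O'}$. By the dimension formula, $\Frac P$ is finite over $\Frac\widehat\cR$.

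Every extension of $\ord_s$ to $\Frac P$ is graded and divisorial, hence nonnegative on $P$ by Step 4. Its center gives a prime of $\wG$ that meets $G$ in zero, so the center is $sP$. The extension is therefore unique, with ramification index and residue degree one. By excellence $\Frac P=\Frac\widehat\cR$.

An element of $P$ now has an invariant polar divisor on $\mathcal V$, and this divisor is empty by Step 4. So $P=\widehat\cR$.

\smallskip
\noindent\textbf{Step 6.} \emph{Conclusion.}

We obtain $G=\wG$. By faithful flatness $\cR$ is finitely generated. It is Cohen--Macaulay because $\cR/s\cR$ is. Both properties pass to $\cR[1/s]=R[s^{\pm1}]$, and so to $R$.

For (V), extend an integral linear form $\lambda$ on $\Lambda$ by $\lambda(\sigma)=0$. The number $\lambda(\delta-\kappa)$ is the same for $R$ and $\wG$. For $j>\lambda(\delta-\kappa)$ let $H$ be the part of $H^i_{I_\lambda}(\cR)$ of $\lambda$-degree $j$. It is finite over the subring of $\lambda$-degree zero: this is clear for a graded polynomial ring, and the general case follows from a free resolution. Now $H/sH$ embeds in the part of $H^i_{I_\lambda}(\wG)$ of $\lambda$-degree $j$, which vanishes. So $H=0$ by Nakayama's lemma. Inverting $s$ gives (V) for $R$.
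\end{proof}

We next relate (V) to sheaf cohomology. Let $S\subseteq\KK$ be a finitely generated graded algebra and let $\theta\in\Lambda_\Q$. The \emph{semistable locus} $U_\theta\subseteq\Spec S$ is the union of the sets $\{g\ne0\}$, for $g$ of degree $m\theta$ with $m>0$. For $x\in\Spec S$ let $C_x$ be the cone spanned by the degrees of the elements that do not vanish at $x$. There are finitely many such cones, and $x\in U_\theta$ exactly when $\theta\in C_x$. Parts (2) and (3) below are the Kempf--Ness argument of \cite{Tel} for a torus.

\begin{lemma}\label{L:GIT}
Identify $\Lambda_\Q$ with its dual by a rational inner product.
\begin{enumerate}
\item Suppose that $U_\theta\ne\emptyset$, and let $w\ge0$ on $S_0$ be divisorial. There is a rational $\mu$ such that $w-\mu$ is nonnegative on $S$ and centered in $U_\theta$. If $w\ge0$ on $S$, then $\mu(\theta)\ge0$.
\item The complement of $U_\theta$ has a finite filtration by closed sets, with strata $V(I_\mu)\cap U_{\theta-\mu}$ indexed by certain $\mu\ne0$ with $\mu(\theta-\mu)=0$. For $\theta\neq0$ we may take $V(I_\theta)$ as the first closed set.
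\item If $S$ has property \textup{(V)} and $\theta=u+\kappa-\delta$, then $S_u\cong\mathbf R\Gamma(U_\theta,\cO)_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $y_i$ generate $S$ over $S_0$. Maximize $\mu(\theta)$ subject to $\mu(\deg y_i)\le w(y_i)$. The problem is feasible by Farkas' lemma, and bounded since $U_\theta\ne\emptyset$. At an optimum, $\theta$ is a nonnegative combination of the degrees for which equality holds. If $w\ge0$ on $S$, then $\mu=0$ is feasible.

For (2), let $\theta-\mu_x$ be the point of $C_x$ nearest to $\theta$. Then $\mu_x=\mu$ exactly when $\theta-\mu\in C_x$, $\mu\le0$ on $C_x$, and $\mu(\theta-\mu)=0$. Under specialization $C_x$ shrinks, so $\mu_x$ either stays the same or becomes longer. We order the strata by decreasing length of $\mu$.

For (3), cohomology with support in a stratum is computed from the modules $H^i_{I_\mu}(S[1/g])$, where $\deg g$ is a positive multiple of $\theta-\mu$. They vanish in degree $u$, because $\mu(\deg g)=0$ and $\mu(\theta)=|\mu|^2>0$.
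\end{proof}

\begin{proposition}\label{P:base}
Assume $(\mathrm R_n)$, and $(\mathrm H_n)$ over $k$. Let $R$ be a klt ring over $O=k$ of complexity at most $n$. Then $R$ is finitely generated.

Suppose in addition that, for every nonzero non-unit $g$, the ring $R[1/g]$ is Cohen--Macaulay and has property \textup{(V)} for each boundary that makes $R$ klt. Then the same holds for $R$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Finite generation.}

Enlarge $F$ so that $S=k[F]$ has fraction field $\Frac\KK$. Condition (K3) for linear forms shows that $\kappa$ is interior to the cone of degrees of $S$. For $m$ sufficiently divisible, $S_{m\kappa}\chi^{-m\kappa}\subseteq K$ is therefore a birational linear system.

Let $\mathcal D$ be the set of prime divisors over $K$ obtained by restricting invariant prime divisors of $R$. It agrees with the set of prime divisors of any model, up to finitely many elements. Choose a smooth projective model $W$ that carries all of $\mathcal D$ and resolves the linear system, with mobile part $mM$. Put $\Theta_W=-K_W-M$. If $w$ extends $\ord_E$, then by \eqref{E:A} the coefficient of $E$ in $\Theta_W$ is
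\[
1-A(w)+\tfrac1m\min\{w(h): h\in S_{m\kappa}\}.
\]
It is less than one by Lemma \ref{L:GIT}(1) and (K3). It is nonnegative for $E\in\mathcal D$, by (K1).

Let $\Sigma$ be the sum of the prime divisors of $W$ outside $\mathcal D$. We may assume that $\Sigma$ and $\Theta_W$ have snc support together. Choose $\Sigma'\ge0$ with support $\Sigma$ such that $\Theta_W+\Sigma'$ has coefficients in $[0,1)$. Since $M$ is nef and big, there is a big klt boundary $\Gamma\sim_\Q\Theta_W+\Sigma'+M$. Then $K_W+\Gamma\sim_\Q\Sigma'$.

A function with poles only on $\Sigma$ lies in $R_0=k$. So $\Sigma'$ has Iitaka dimension zero, and a good minimal model $Y$ of $(W,\Gamma)$ contracts exactly $\Sigma$. Thus $Y$ is $\Q$-factorial and of Fano type, and its prime divisors are the elements of $\mathcal D$.

By (K1), $R_u=H^0(Y,\lfloor D(u)\rfloor)\chi^u$ for $u$ in a rational polyhedral cone, where $D(u)$ is a rational piecewise linear family of divisors. Outside that cone $R_u=0$. Subdividing the cone and using $(\mathrm H_n)$, we see that $R$ is finitely generated.

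\smallskip
For the next two steps fix $\lambda$ and $u$ with $\lambda(\theta)>0$, where $\theta=u+\kappa-\delta$.

\smallskip
\noindent\textbf{Step 2.} \emph{Property \textup{(V)} for $i\le1$.}

If $I_\lambda=0$, then (K3) applied to $-\lambda$ gives $\lambda(\delta-\kappa)>0$. So $\lambda(u)>0$ and $R_u=0$.

Otherwise only $i=1$ matters. Let $f$ have degree $u$ and be regular off $V(I_\lambda)$. Let $w$ be the normalized valuation of a divisorial component of $V(I_\lambda)$. Let $t>0$ be maximal with $w-t\lambda\ge0$ on $R$. The center of $w-t\lambda$ is not in $V(I_\lambda)$, and $a_\Delta(w-t\lambda)\ge0$. Hence
\[
w(f)\ge t\lambda(u)>t\lambda(\delta-\kappa)\ge-a_\Delta(w)\ge-1 .
\]
So $f\in R$.

\smallskip
\noindent\textbf{Step 3.} \emph{Property \textup{(V)} for $i\ge2$.}

We may assume that $\lambda$ vanishes on the degrees of units, since otherwise $I_\lambda=R$. After multiplying $\Delta$ by a suitable $h^\varepsilon$, as in Lemma \ref{L:sk}(4), we may assume that $\theta$ lies on the boundary of no cone $C_x$. Choose an inner product that identifies $\theta$ with $\lambda$.

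Consider a stratum with $\mu\ne\theta$ in Lemma \ref{L:GIT}(2). We have $\lambda(\theta-\mu)=|\theta-\mu|^2>0$, so the elements $g$ that define $U_{\theta-\mu}$ are not units. By our hypothesis this stratum contributes nothing in degree $u$. Therefore
\[
H^i_{I_\lambda}(R)_u\cong H^{i-1}(U_\theta,\cO)_u\qquad(i\ge2).
\]
We may assume $U_\theta\ne\emptyset$. By the choice of $\theta$, the torus acts on $U_\theta$ with finite stabilizers, and $\pi\colon U_\theta\to X=\Proj\bigoplus_mR_{m\theta}$ is a geometric quotient. The prime divisors $E$ of $X$ correspond to the invariant prime divisors $w_E$ of $U_\theta$. Write $w_E|_K=e_E\ord_E$. The map $Y\dashrightarrow X$ is a birational contraction, so $X$ is of Fano type. Put
\[
D_\gamma=\sum_E\frac{w_E(\chi^\gamma)}{e_E}E,\qquad\Theta_0=\sum_E\Bigl(1-\frac1{e_E}\Bigr)E .
\]
Locally over $X$, some multiple of each $\gamma$ is the degree of a unit. So the $D_\gamma$ are $\Q$-Cartier, and $D_\theta$ is ample. We have $(\pi_*\cO)_u=\cO_X(\lfloor D_u\rfloor)$ and $\{D_u\}\le\Theta_0$. By \eqref{E:A}, the equalities $A(w_E)=1$ say that $K_X+\Theta_0=-D_\kappa$.

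A divisorial valuation $v$ of $K$ extends, by $w(\chi^\gamma)=v(D_\gamma)$, to a valuation centered in $U_\theta$. Then $a_\Delta(w)$ is the log discrepancy of $v$ with respect to $\Theta_0$ plus $c$ times the linear system spanned by $\mathfrak g$. It is positive by (K3). On a log resolution, $c$ times the mobile part of this system plus the pullback of $\frac12D_\theta$ is nef and big. Represent it by an effective $\Q$-divisor that keeps all log discrepancies positive, and push down. We obtain a klt pair $(X,\Theta)$ with
\[
\Theta\ge\Theta_0,\qquad K_X+\Theta\sim_\Q D_{\delta-\kappa}+\tfrac12D_\theta .
\]
Consequently $\lfloor D_u\rfloor-(K_X+\Theta-\{D_u\})\sim_\Q\frac12D_\theta$.

Apply K-V vanishing on a small $\Q$-factorialization of $X$ to the transform of $\lfloor D_u\rfloor$, and to its twists by pullbacks of ample Cartier divisors. The twists show that the higher direct images on $X$ vanish. Hence $H^j(X,\lfloor D_u\rfloor)=0$ for $j>0$, as required.

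\smallskip
\noindent\textbf{Step 4.} \emph{The Cohen--Macaulay property.}

Only the maximal homogeneous ideal $\mathfrak M$ has to be checked, and we may assume it is nonzero. Choose an integral $\lambda$ in the relative interior of the cone dual to the degrees of $R$. Since $R_0=k$, we have $I_\lambda=\mathfrak M$. By (K3), $a=\lambda(\kappa)$ is positive.

Grade $R$ by $\lambda$, and invert the nonzero elements of the resulting degree zero subring. We get a normal positively graded algebra $S$ over a field, of some dimension $e$. It is Cohen--Macaulay off the vertex, and $\omega_S=S(-a)$. Property (V) with trivial boundary gives $H^i_{\mathfrak M}(S)_j=0$ for $j>-a$. For $2\le i\le e-1$, duality \cite{Sch} identifies $H^i_{\mathfrak M}(S)_j$ with the dual of $H^{e+1-i}_{\mathfrak M}(S)_{-j-a}$. The latter vanishes for $j\le-a$. So $S$ is Cohen--Macaulay.
\end{proof}

\section{Main Theorem}

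Call a klt ring \emph{$n$-admissible} if $O$ is a field and the complexity is at most $n$, or if $O$ is not a field and the complexity is at most $n+1$.

\begin{theorem}\label{T:ring}
Assume $(\mathrm H_n)$ over $k$. Let $R$ be an $n$-admissible klt ring, and assume $(\mathrm R_d)$ for $d=\min(n+1,\trdeg_kK)$. Then $R$ is finitely generated over $O$, is Cohen--Macaulay and has property \textup{(V)}.
\end{theorem}

\begin{proof}
We use induction on $\trdeg_kK$. No scheme that we resolve has dimension greater than $d$.

\smallskip
\noindent\textbf{Case 1:} $O\ne k$. The ring $\wG$ of \eqref{E:Gklt} is a klt ring over a field. Its complexity $d'-1$ is at most $n$, and the degree zero part of $\gr_w\KK$ has transcendence degree $\trdeg_kK-1$ over $k$. The theorem holds for $\wG$ by induction, and for $R$ by Proposition \ref{P:lift}.

\smallskip
\noindent\textbf{Case 2:} $O=k$. The ring $R$ is finitely generated by Proposition \ref{P:base}. We use descending induction on the rank of the group of degrees of units.

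Let $g$ be a nonzero non-unit and put $S=R[1/g]$. If $S_0\ne k$, the localizations of $S$ at the maximal ideals of $S_0$ are klt rings covered by Case 1. If $S_0=k$, then $S$ is a klt ring over $k$ for which this rank is larger. Indeed, if a multiple of $\deg g$ were the degree of a unit of $R$, then $R_0=k$ would force $g$ to be a unit. In both cases $S$ is Cohen--Macaulay and has property (V), so Proposition \ref{P:base} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $(X,\Theta)$ be klt with $-(K_X+\Theta)$ ample, and let $\Delta$ and $D$ be as in the definition of K-V vanishing. By Kodaira's lemma we may assume that $\alpha=D-(K_X+\Delta)$ is ample.

\smallskip
\noindent\textbf{Step 1.} \emph{The ground field.}

As in \cite[Lemma 3.1]{Bhu}, the data descend to a finitely generated subfield, together with a log resolution and the prime ideal that defines $O$. Normality, regularity and the snc condition descend by faithful flatness, and discrepancies are unchanged. We then extend scalars from $\mathbb F_p$ to $k=\Fb$, which is an ind-\'etale operation, and localize the base at a maximal ideal. Cohomology commutes with these faithfully flat base changes. So we may assume that $O$ is essentially of finite type over $k$.

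\smallskip
\noindent\textbf{Step 2.} \emph{The section ring.}

Let $K$ be the function field of $X$ and write $K_X=\operatorname{div}\eta$. Let $\Lambda$ be the free group on a finite set of prime divisors containing the supports of $K_X$, $D$, $\Delta$ and $\Theta$. Put
\[
R=\bigoplus_{\gamma\in\Lambda}H^0(X,\gamma)\chi^\gamma,\qquad\kappa=-K_X .
\]
Then (K2) is clear. Condition (K1) follows from \eqref{E:A}, taking for $b$ a section of a multiple of $\alpha$ that vanishes on the non-regular locus.

We regard $\Delta$ as the boundary $\{\chi^{m\Delta}\}^{1/m}$, and likewise $\Theta$. For small rational $\varepsilon>0$ and divisible $m$, let $\mathfrak g$ generate the sections of the very ample divisor $m(-K_X-\Theta-\varepsilon\alpha)$. The boundary $\Theta_\varepsilon=\Theta\,\mathfrak g^{1/m}$ has degree $\kappa-\varepsilon\alpha$.

Let $w\ge0$ on $O$ be divisorial, and put $v=w|_K$. For $\Q$-Cartier $\gamma$ set $\psi_w(\gamma)=w(\chi^\gamma)-v(\gamma)$. If $\gamma$ is Cartier and base point free, this is the least value of $w$ on generators of $R_\gamma$. Writing $a(v;X,\cdot)$ for usual log discrepancies, \eqref{E:A} gives
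\begin{equation}\label{E:geom}
\begin{aligned}
a_{\Theta_\varepsilon}(w)&=a(v;X,\Theta)+\varepsilon\,\psi_w(\alpha),\\
a_\Delta(w)&=a(v;X,\Delta)-\psi_w(K_X+\Delta).
\end{aligned}
\end{equation}
Let $F$ contain the elements defining $\Theta_\varepsilon$, generators of $R_{m\alpha}$, and elements whose degrees span a cone with $\alpha$ in its interior. Suppose $w\ge0$ on $F$. Then $\psi_w(\alpha)\ge0$, with strict inequality if $v$ is trivial. So $(R,\Theta_\varepsilon)$ is an $n$-admissible klt ring.

By Theorem \ref{T:ring}, $R$ is finitely generated. Since $\Lambda$ may contain any given finite set of divisors, all section rings of $X$ are finitely generated.

\smallskip
\noindent\textbf{Step 3.} \emph{Vanishing.}

The pair $(R,\Delta)$ need not be a klt ring, so we vary the semistable locus. Put $u=D$ and $U(t)=U_{\alpha+tu}$ for rational $t\ge0$. The set $U(t)$ changes only at finitely many critical values $t>0$, and at each of them it contains the sets for nearby parameters. For small $t$,
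\[
U(t)=\Spec_X\bigoplus_\gamma\cO_X(\gamma),\qquad\mathbf R\Gamma(U(t),\cO)_u=\mathbf R\Gamma(X,\cO_X(D)).
\]
A divisorial $w$ centered in $U(0)$ has $\psi_w=0$ and $v$ nontrivial. So $a_\Delta(w)>0$ by \eqref{E:geom}. We show that this positivity on $U(t)$, and the complex $\mathbf R\Gamma(U(t),\cO)_u$, both persist as $t$ crosses a critical value.

Let $t$ be critical and let $t^-<t<t^+$ be close to it. The set $U(t)$ is covered by the spectra of the rings $S=R[1/g]$, where $\deg g$ is a positive multiple of $\alpha+tu$. Intersections of these charts have the same form. The semistable loci of $S$ depend only on rays modulo $\deg g$, and $\alpha\equiv-tu$ modulo $\Q\deg g$. Since $\kappa-\delta=\alpha-u$, for $\varepsilon<1/t$ we get
\begin{align*}
U(t^-)\cap\Spec S&=U_\alpha(S)=U_{\kappa-\delta}(S),\\
U(t^+)\cap\Spec S&=U_u(S)=U_{u+\varepsilon\alpha}(S).
\end{align*}

Let $w\ge0$ on $S$ be divisorial. By Lemma \ref{L:GIT}(1) we can write $w=w'+\mu$, with $w'$ centered in $U(t^-)$ and $\mu(\kappa-\delta)\ge0$. Then
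\[
a_\Delta(w)=a_\Delta(w')+\mu(\kappa-\delta)>0 .
\]
Indeed, the first term is positive if $w'$ is nontrivial. If $w'$ is trivial the second is positive, because $\kappa-\delta$ is interior to the cone of degrees of $S$.

Thus the localizations of $S$ at the maximal ideals of $S_0$ are klt rings for both $\Delta$ and $\Theta_\varepsilon$. They are $n$-admissible by the dimension formula. By Theorem \ref{T:ring}, $S$ has property (V) for both boundaries. The corresponding values of $u+\kappa-\delta$ are $\alpha$ and $u+\varepsilon\alpha$. Applying Lemma \ref{L:GIT}(3) on each chart gives
\[
\mathbf R\Gamma(U(t^-),\cO)_u\cong\mathbf R\Gamma(U(t),\cO)_u\cong\mathbf R\Gamma(U(t^+),\cO)_u .
\]

Finally, take $t=1/\varepsilon$ beyond the last critical value, so that $U(t)=U_{u+\varepsilon\alpha}$. Lemma \ref{L:GIT}(3) for $(R,\Theta_\varepsilon)$ identifies the complex with $R_u$. Hence $H^i(X,\cO_X(D))=0$ for $i>0$.
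\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Combine Theorems \ref{T2} and \ref{K:known}, with $n=3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We may assume that $X=\Spec O$ with $0<\dim O\le n+1$. As in Step 1 above, we may assume that $O$ is essentially of finite type over $\Fb$.

Suppose first that $K_X$ is $\Q$-Cartier. The ring $\bigoplus_{(i,j)\in\Z^2}H^0(X,iK_X+jD)$ is finite over a Laurent polynomial ring over $O$. It is a klt ring with trivial boundary, by the computation in \eqref{E:geom}. So it is Cohen--Macaulay by Theorem \ref{T:ring}, and each graded piece is a Cohen--Macaulay $O$-module.

In general, Theorem \ref{T2} provides the small modification
\[
f\colon X'=\Proj\bigoplus_{m\ge0}H^0(X,mK_X)\longrightarrow X .
\]
The scheme $X'$ is klt and of Fano type over $O$. The sheaf $\cO_{X'}(f^*D)$ is Cohen--Macaulay by the first case. Theorem \ref{T2} shows that $f^*D$ has no higher cohomology, using the transform of $\Delta$ as boundary. It shows the same for $K_{X'}-f^*D$, using the zero boundary. By Grothendieck duality, $\mathbf R\mathcal{H}om(\cO_X(D),\omega_X^\bullet)$ is concentrated in one degree. So $\cO_X(D)$ is Cohen--Macaulay. The case $D=0$ gives the statement for $\cO_X$.
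\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Localize at a closed point of $Z$. By Kodaira's lemma $X$ becomes of Fano type over a local base that is not a field. Apply Theorem \ref{T2} with $n=3$ and $D=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
By Sumihiro's theorem we may assume that $X$ is affine. Its coordinate ring is graded by the lattice $M$ generated by the weights. Let $K_X$ be the divisor of a homogeneous top form. The ring $R=\bigoplus_{m\in\Z}H^0(X,mK_X)$ is graded by $M\oplus\Z$, and is finite over a Laurent polynomial ring over $\cO(X)$.

The degree zero part of its graded field of fractions is the field of invariant rational functions, which has transcendence degree at most three. For divisorial $w\ge0$ on $R$, the restriction of $w$ to $k(X)$ is nontrivial, and $A(w)$ is its log discrepancy on $X$. So the localizations of $R$ at the maximal ideals of $R_0$ are $3$-admissible klt rings.

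For these rings Theorem \ref{T:ring} needs only $(\mathrm R_3)$ and $(\mathrm H_3)$, which hold by Theorem \ref{K:known}. Hence $R$ is Cohen--Macaulay, and so is $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL} {\sc Arvidsson, E., Bernasconi, F., and Lacini, J.} On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic. {\em Compos. Math. 158} (2022), 750--763.

\bibitem{Ber} {\sc Berkovich, V.} {\em Spectral theory and analytic geometry over non-Archimedean fields}. Amer. Math. Soc., 1990.

\bibitem{BK} {\sc Bernasconi, F., and Koll\'ar, J.} Vanishing theorems for threefolds in characteristic $p>5$. {\em Int. Math. Res. Not.} (2023), 2846--2866.

\bibitem{BMP} {\sc Bhatt, B., Ma, L., Patakfalvi, Z., Schwede, K., Tucker, K., Waldron, J., and Witaszek, J.} Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic. {\em Publ. Math. IH\'ES 138} (2023).

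\bibitem{Bhu} {\sc Bhutani, S.} On Kawamata--Viehweg vanishing for surfaces of del Pezzo type over imperfect fields. arXiv preprint, September 2025.

\bibitem{Bir} {\sc Birkar, C.} Existence of flips and minimal models for 3-folds in char $p$. {\em Ann. Sci. \'Ec. Norm. Sup\'er. 49} (2016).

\bibitem{BCHM} {\sc Birkar, C., Cascini, P., Hacon, C., and McKernan, J.} Existence of minimal models for varieties of log general type. {\em J. Amer. Math. Soc. 23} (2010).

\bibitem{BW} {\sc Birkar, C., and Waldron, J.} Existence of Mori fibre spaces for 3-folds in char $p$. {\em Adv. Math. 313} (2017).

\bibitem{BrK} {\sc Brion, M., and Kumar, S.} {\em Frobenius splitting methods in geometry and representation theory}. Birkh\"auser, 2005.

\bibitem{Can} {\sc Canton, E.} Berkovich log discrepancies in positive characteristic. {\em Pure Appl. Math. Q. 16} (2020).

\bibitem{CTW} {\sc Cascini, P., Tanaka, H., and Witaszek, J.} On log del Pezzo surfaces in large characteristic. {\em Compos. Math. 153} (2017), 820--850.

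\bibitem{CP} {\sc Cossart, V., and Piltant, O.} Resolution of singularities of arithmetical threefolds. {\em J. Algebra 529} (2019).

\bibitem{DS} {\sc Datta, R., and Smith, K.~E.} Excellence in prime characteristic. {\em Contemp. Math. 712} (2018).

\bibitem{HW} {\sc Hacon, C., and Witaszek, J.} On the rationality of Kawamata log terminal singularities in positive characteristic. {\em Algebr. Geom. 6} (2019), 516--529.

\bibitem{HW2} {\sc Hacon, C., and Witaszek, J.} On the relative minimal model program for fourfolds in positive and mixed characteristic. {\em Forum Math. Pi 11} (2023).

\bibitem{HX} {\sc Hacon, C., and Xu, C.} On the three dimensional minimal model program in positive characteristic. {\em J. Amer. Math. Soc. 28} (2015).

\bibitem{Jia} {\sc Jiang, X.} Boundedness and Kawamata--Viehweg vanishing for threefolds of Fano type in large characteristic. arXiv:2611.32354 (2026).

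\bibitem{JM} {\sc Jonsson, M., and Musta\c t\u a, M.} Valuations and asymptotic invariants for sequences of ideals. {\em Ann. Inst. Fourier 62} (2012).

\bibitem{LX} {\sc Li, C., and Xu, C.} Stability of valuations and Koll\'ar components. {\em J. Eur. Math. Soc. 22} (2020).

\bibitem{PS} {\sc Perry, A., and Schreieder, S.} Resolution of singularities in large characteristic. In {\em Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\bibitem{ST} {\sc Sato, K., and Takagi, S.} General hyperplane sections of threefolds in positive characteristic. {\em J. Inst. Math. Jussieu 19} (2020).

\bibitem{Sch} {\sc Schenzel, P.} {\em Dualisierende Komplexe in der lokalen Algebra und Buchsbaum-Ringe}. Lecture Notes in Math. 907, Springer, 1982.

\bibitem{Sho} {\sc Shokurov, V.~V.} Prelimiting flips. {\em Proc. Steklov Inst. Math. 240} (2003).

\bibitem{Tel} {\sc Teleman, C.} The quantization conjecture revisited. {\em Ann. of Math. 152} (2000).

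\bibitem{Tot} {\sc Totaro, B.} The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen--Macaulay. {\em J. Algebraic Geom. 28} (2019), 751--771.

\end{thebibliography}

\end{document}
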